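\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumitem, indentfirst}
\usepackage{titlesec}
\titlelabel{\thetitle.\,\,}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repperiod}{Theorem \ref{period}}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\cre}{\mathrm{cr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf On saturation numbers of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The saturation number $\sat(n,C_k)$ is the least number of edges of an $n$-vertex graph which has no cycle of length $k$ but acquires one whenever an edge is added. We show that $\sat(n,C_k)=\frac{k-3}{k-4}n+O(k^2)$ for all $n\ge k\ge25$, with an absolute implied constant. This proves a conjecture of F\"uredi and Kim from 2013 and extends a result of Mohammadian, Poursoltani, and Tayfeh-Rezaie from 2025, who found the coefficient of $n$ for even $k\ge28$. We also show that $\sat(n+k-4,C_k)=\sat(n,C_k)+k-3$ when $k\ge25$ and $n$ is large.
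\end{abstract}

\section{Introduction}

Saturation problems ask how sparse a graph can be if it is maximal with respect to avoiding a given subgraph. All graphs in this paper are finite and simple. Given a graph $F$, a graph $G$ is {\it $F$-saturated} if $G$ contains no copy of $F$, while adding any new edge to $G$ creates one. The least number of edges of an $F$-saturated graph on $n$ vertices is denoted by $\sat(n,F)$. The subject goes back to Zykov \cite{zyk} and to Erd\H{o}s, Hajnal, and Moon \cite{ehm}, who determined $\sat(n,F)$ for complete graphs $F$.

We consider the cycle $C_k$ of length $k$. The result of \cite{ehm} gives $\sat(n,C_3)=n-1$. Ollmann \cite{oll} proved that $\sat(n,C_4)=\lfloor(3n-5)/2\rfloor$ for $n\ge5$, and Chen \cite{chen} proved that $\sat(n,C_5)=\lceil10(n-1)/7\rceil$ for $n\ge21$. Lan, Shi, Wang, and Zhang \cite{lan} obtained $\sat(n,C_6)=4n/3+O(1)$. Improving on general estimates from \cite{bcepst, gls}, F\"uredi and Kim \cite{fk} showed that
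\begin{equation}\label{fur}
\frac{k+3}{k+2}n-1<\sat(n,C_k)<\frac{k-3}{k-4}n+\binom{k-4}{2}
\end{equation}
for $k\ge7$ and $n\ge2k-5$. They expected their upper bound to be essentially sharp.

\begin{conjecture}[\cite{fk}]\label{conjfur}
There is a $k_0$ such that, for all $k>k_0$,
$$\sat(n,C_k)=\frac{k-3}{k-4}n+O(k^2).$$
\end{conjecture}

The closest earlier result is due to Mohammadian, Poursoltani, and Tayfeh-Rezaie \cite{mpt}, who proved that $\sat(n,C_k)=\frac{k-3}{k-4}n+O(1)$ for each fixed even $k\ge28$. Their proof gives no polynomial bound in $k$ on the error term. To our knowledge, the coefficient of $n$ has not been determined for any odd $k\ge7$. In Section \ref{sec}, we prove Conjecture \ref{conjfur} in full by establishing the following theorem.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for all integers $n\ge k\ge25$,
$$\sat(n,C_k)\ge\frac{k-3}{k-4}n-c.$$
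Consequently, $\sat(n,C_k)=\frac{k-3}{k-4}n+O(k^2)$ with an absolute implied constant.
\end{theorem}

\noindent The proof also describes the extremal graphs and leads to an exact recurrence.

\begin{theorem}\label{period}
Fix an integer $k\ge25$. In a $C_k$-saturated graph with $n$ vertices and $\sat(n,C_k)$ edges, all but $O(1)$ vertices lie on paths of length $k-3$ whose interior vertices have degree two. Moreover, for all sufficiently large $n$,
$$\sat(n+k-4,C_k)=\sat(n,C_k)+k-3.$$
\end{theorem}

From \cite{mpt}, we borrow Lemma \ref{tied}(i) and the idea of letting the edges outside a breadth-first forest pay for the vertices above them. The main new step comes before this count: we delete the paths on degree-two vertices that are longer than about $k/2$, together with the trees that this leaves hanging. The remaining graph still has diameter less than $k$, and the inequality needed for it holds with room to spare. This room lets us choose the roots of the forest by a domination argument which works for both parities of $k$.

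More results on saturation are collected in the survey \cite{survey}. One of the central problems of the area is the following conjecture of Tuza.

\begin{conjecture}[\cite{tuz}]\label{conj}
For each graph $F$, there is a constant $c_F$ with $\sat(n,F)=c_Fn+O(1)$.
\end{conjecture}

\noindent Theorem \ref{main} confirms it for every cycle of length at least $25$.

\section{Preliminaries}

We begin with notation. For a graph $\Gamma$, let $v(\Gamma)$ and $e(\Gamma)$ be its numbers of vertices and edges, and set $\mu(\Gamma)=e(\Gamma)-v(\Gamma)$. If $\Gamma$ is connected, then $\mu(\Gamma')\le\mu(\Gamma)$ for every nonempty subgraph $\Gamma'$. We write $\deg_\Gamma(x)$ for degree and $d_\Gamma(x,y)$ for distance. The length $\ell(P)$ of a path or cycle $P$ is its number of edges.

A vertex of degree one is {\it pendant}, and its neighbor is a {\it support}. A {\it thread} is a path whose ends have degree at least three and whose interior vertices have degree two. A {\it detour} of a thread is another path which joins its ends and avoids its interior vertices.

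We need two classical results.

\begin{theorem}[\cite{han, ks}]\label{hansel}
If a family of complete bipartite subgraphs covers all edges of the complete graph $K_t$, then the sum of their orders is at least $t\log_2t$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2.2]{as}}]\label{dom}
A graph $\Gamma$ with minimum degree at least $N\ge2$ has a dominating set of size at most $v(\Gamma)(1+\ln(N+1))/(N+1)$.
\end{theorem}

The next lemma will supply the roots of our forest.

\begin{lemma}\label{roots}
For each $\delta>0$, there is an $N$ with the following property. For every $k$, every connected graph $\Gamma$ of diameter at most $k-1$ has a nonempty vertex set $R$ such that $|R|\le\delta v(\Gamma)/k+N$ and every vertex is within distance $\lfloor k/2\rfloor+\delta k$ of $R$.
\end{lemma}

\begin{proof}
Choose an integer $N\ge2$ with $4(1+\ln(N+1))/(N+1)\le\delta^2$. Put $r=\lfloor k/2\rfloor$ and $\sigma=\lfloor\delta k/4\rfloor$. Let $Z$ be a maximal set of vertices with pairwise distances greater than $2\sigma$, so that every vertex is within distance $2\sigma$ of $Z$. For $z\in Z$, let $B(z)=\{x\in Z\mid d_\Gamma(z,x)\le r+2\sigma\}$.

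Suppose that $|B(z)|\le N$ for some $z\in Z$, and let $y$ be any vertex. As $2r\ge k-1$, some vertex $u$ is within distance $r$ of both $y$ and $z$. A vertex of $Z$ within distance $2\sigma$ of $u$ belongs to $B(z)$ and is within distance $r+2\sigma$ of $y$. So we may take $R=B(z)$.

Otherwise, $|Z|\ge2$. The balls of radius $\sigma$ around the vertices of $Z$ are disjoint and have at least $\sigma+1$ vertices each, so $|Z|\le4v(\Gamma)/(\delta k)$. Join two vertices of $Z$ if their distance is at most $r+2\sigma$. The resulting graph has minimum degree at least $N$. By Theorem \ref{dom}, it has a dominating set $R$ with $|R|\le\delta v(\Gamma)/k$. Every vertex of $\Gamma$ is within distance $r+4\sigma$ of $R$.
\end{proof}

\section{Long cycles}\label{sec}

This section contains the proofs of Theorems \ref{main} and \ref{period}. Throughout, $n\ge k\ge25$ and $G$ is a $C_k$-saturated graph on $n$ vertices. Degrees, pendant vertices, supports, and threads refer to $G$ unless another graph is named.

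\subsection{General properties}

Any two nonadjacent vertices of $G$ are joined by a path of length $k-1$. Hence $G$ is connected and has diameter at most $k-1$. The first lemma is known; a short proof is given in \cite[Lemma 4.1]{mpt}.

\begin{lemma}[\cite{bcepst}]\label{pendant}
Let $x$ be a pendant vertex with neighbor $y$.
\begin{itemize}[noitemsep, topsep=0pt]
\item[{\rm (i)}] The vertex $y$ and all its neighbors other than $x$ have degree at least three.
\item[{\rm (ii)}] If $y$ is adjacent to another support, then $\deg_G(y)\ge4$.
\end{itemize}
\end{lemma}

Part (i) of the next lemma is essentially \cite[Lemma 4.2]{mpt}.

\begin{lemma}\label{detour}
Let $L\ge4$, and let $T=u_0u_1\ldots u_L$ be a path, or a cycle with $u_0=u_L$, in which $u_1,\ldots,u_{L-1}$ have degree two.
\begin{itemize}[noitemsep, topsep=0pt]
\item[{\rm (i)}] $T$ is a path and is contained in a thread.
\item[{\rm (ii)}] If $T$ is a thread, then it has a detour of length $k-1-L+j$ whenever $2\le j\le\min\{L-1,k-2\}$. In particular, $L\le k$.
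\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $T$ is a cycle. The only paths between the nonadjacent vertices $u_0$ and $u_2$ have lengths $2$ and $L-2$, so $L=k+1$. Then the only paths between $u_0$ and $u_3$ have lengths $3$ and $k-2$, a contradiction. Thus $T$ is a path. Extend it through vertices of degree two as far as possible. It cannot close up by what we just proved, and it cannot reach a pendant vertex by Lemma \ref{pendant}(i).

(ii) A path of length $k-1$ from $u_0$ to $u_j$ cannot end with the edge $u_{j-1}u_j$, since it would then have length $j$. So it is a detour followed by $u_Lu_{L-1}\ldots u_j$.
\end{proof}

We next give two conditions which force a thread to lie on a cycle of length $k-2$. The first is a form of \cite[Lemma 4.3]{mpt}.

\begin{lemma}\label{tied}
Let $T$ be a thread of length $L\ge4$ with an end $w$. Then $T$ lies on a cycle of length $k-2$ in each of the following cases.
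\begin{itemize}[noitemsep, topsep=0pt]
\item[{\rm (i)}] $w$ is an end of another thread, of length $L'\ge k+3-L$.
\item[{\rm (ii)}] $\deg_G(w)=3$ and $w$ is adjacent to a support.
\end{itemize}
\end{lemma}

\begin{proof}
Write $T=wu_1\ldots u_L$.

(i) Let the other thread be $wv_1\ldots v_{L'}$. As $L\le k$, we have $L'\ge3$. Take a path $P$ of length $k-1$ from $u_1$ to $v_2$. Suppose that its last edge is $v_3v_2$, so that $v_1\notin V(P)$. If its first edge is $u_1w$, then $P-u_1$ and $wv_1v_2$ form a cycle of length $k$. If its first edge is $u_1u_2$, then $P$ has at least $(L-1)+(L'-2)\ge k$ edges. Both are impossible, so $P$ ends with $wv_1v_2$. Since $\ell(P)\ne3$, it starts with $u_1u_2\ldots u_L$. The part of $P$ between $u_L$ and $w$ is a detour of length $k-2-L$.

(ii) Let the neighbors of $w$ be $u_1$, $y$, and $z$, where $y$ is a support. The pendant neighbor of $y$ is not adjacent to $z$, so there is a path $P$ of length $k-2$ from $y$ to $z$. As $G$ contains no $C_k$, this path passes through $w$. It does not use both $wy$ and $wz$, so it uses $wu_1$ and exactly one of $wy$, $wz$. Replacing that edge by the other one gives a cycle of length $k-2$ through $wu_1$, and hence through $T$.
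\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first fix the notation for the rest of the section. Put $r=\lfloor k/2\rfloor\ge12$. A thread $T$ is {\it long} if $\ell(T)\ge r+2$, and in this case we set $s(T)=k-3-\ell(T)$. A long thread is {\it tied} if it lies on a cycle of length $k-2$, and {\it free} otherwise. Lemmas \ref{detour} and \ref{tied} give the following facts.
\begin{itemize}[noitemsep]
\item[(L1)] A long thread $T$ satisfies $s(T)\ge-3$ and has detours of lengths $s(T)+4$ and $s(T)+5$. If it is tied, then it also has one of length $s(T)+1$, and so $s(T)\ge0$. All these lengths are at most $r+1$.
\item[(L2)] Two long threads with a common end are both tied.
\end{itemize}

Let $H$ be obtained from $G$ by deleting the pendant vertices and the interior vertices of the long threads. The detours in (L1) are too short to contain a long thread, so they lie in $H$. For the same reason of length, no shortest path of $G$ contains a long thread. Hence $H$ is connected and has diameter at most $k-1$. Also, $H$ contains a cycle: either some long thread has two detours in $H$, or there is no long thread and $H$ has minimum degree at least two by Lemma \ref{pendant}(i).

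Let $J$ be obtained from $H$ by repeatedly deleting vertices of degree one. Then $J$ is connected, has minimum degree at least two and diameter at most $k-1$, and satisfies $\mu(J)=\mu(H)\ge0$. Deleting the edges of $J$ from $H$ leaves a forest, each tree of which contains exactly one vertex of $J$. For $x\in V(H)$, let $\bar x$ be the vertex of $J$ in the tree of $x$, and put $h(x)=d_H(x,\bar x)$.

Let $p$ be the number of pendant vertices, which is also the number of supports. We want to bound $\Phi=(k-4)e(G)-(k-3)n=(k-4)\mu(G)-n$ from below. Each long thread $T$ contributes $1$ to $\mu(G)$ and $\ell(T)-1$ to $n$. Therefore,
\begin{equation}\label{phi}
\Phi=(k-4)\mu(J)+\sum_{T\text{ long}}s(T)-v(H)-p.
\end{equation}

Let $t$ be the number of long threads with $s(T)<0$. The following lemma shows that $t$ is negligible compared with $\mu(J)$.

\begin{lemma}\label{few}
If $t\ge1$, then $t\log_2t\le4\mu(J)+8t$.
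\end{lemma}

\begin{proof}
Let $T_1,\ldots,T_t$ be the threads of length at least $k-2$, and let $a_i,b_i$ be the ends of $T_i$. These threads are free by (L1), so the set $W$ of their ends has size $2t$ by (L2). Let $I=\{i\mid\ell(T_i)=k-2\}$. For $i\in I$, the vertices $a_i$ and $b_i$ have no common neighbor, as $G$ contains no $C_k$.

We claim that, for $i\ne j$, either an edge joins $\{a_i,b_i\}$ to $\{a_j,b_j\}$, or $i,j\in I$ and $a_i,b_j$ have a common neighbor in $H$. Let $x$ be the vertex $\lfloor\ell(T_i)/2\rfloor$ steps from $a_i$ along $T_i$, and let $y$ be the vertex $\lfloor\ell(T_j)/2\rfloor$ steps from $b_j$ along $T_j$. A path of length $k-1$ from $x$ to $y$ consists of a segment of $T_i$, a path $Q$ from an end of $T_i$ to an end of $T_j$, and a segment of $T_j$. Both segments have length at least $r-1$. If $\ell(Q)\ge2$, then $k=2r+1$, $\ell(Q)=2$, and both segments have length $r-1$. This forces $i,j\in I$ and forces $Q$ to join $a_i$ and $b_j$. The middle vertex of $Q$ lies in $H$, so the claim holds.

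Let $Y$ be the set of vertices of $H-W$ with at least two neighbors in $W$. Let $e_1$ be the number of edges inside $W$, and let $e_2\ge2|Y|$ be the number of edges between $W$ and $Y$. Then
$$e_1+\frac{e_2}{2}-2t\le e_1+e_2-|W|-|Y|\le\mu(H)=\mu(J).$$
Now consider the complete graph on $\{1,\ldots,t\}$. For each edge of $G$ joining an end of $T_i$ to an end of $T_j$, where $i\ne j$, take the single edge $ij$. For each $z\in W\cup Y$, take the complete bipartite graph between the disjoint sets $\{i\in I\mid za_i\in E(G)\}$ and $\{j\in I\mid zb_j\in E(G)\}$. By the claim, these graphs cover all edges. Their orders sum to at most $4e_1+e_2\le4\mu(J)+8t$, and Theorem \ref{hansel} completes the proof.
\end{proof}

We now show that the tied threads pay for the part of $H$ outside $J$. Let $X$ be the set of vertices having degree one in $H$. For a tied thread $T$ with ends $a$ and $b$, set $\rho(T)=s(T)-h(a)-h(b)$. Let $p_0$ be the number of supports $y\in V(J)$ with $\deg_H(y)=\deg_J(y)$.

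\begin{lemma}\label{trees}
The following statements hold.
\begin{itemize}[noitemsep, topsep=0pt]
\item[{\rm (i)}] Each $x\in X$ is an end of at least two tied threads and is not a support.
\item[{\rm (ii)}] If $T$ is a tied thread with ends $a,b$, then $\bar a\ne\bar b$, and $J$ contains paths of lengths $\rho(T)+1$ and $\rho(T)+4$ between $\bar a$ and $\bar b$. In particular, $\rho(T)\ge0$.
\item[{\rm (iii)}] $\displaystyle\sum_{T\text{\rm\ tied}}\big(s(T)-\rho(T)\big)\ge2\sum_{x\in X}h(x)\ge v(H)-v(J)+p-p_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{pendant}(i), a support has degree at least two in $H$. So $x$ is not a support, and all its edges outside $H$ lie on long threads. As $x$ is not pendant, it is an end of a long thread, and thus $\deg_G(x)\ge3$. Hence it is an end of at least two long threads, and (L2) applies.

(ii) If $\bar a=\bar b$, then $H$ has only one path between $a$ and $b$, contrary to (L1). So every such path consists of the path from $a$ to $\bar a$, a path in $J$, and the path from $\bar b$ to $b$. Apply this to the detours of lengths $s(T)+1$ and $s(T)+4$.

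(iii) The first inequality follows from (i). The paths from the vertices $x\in X$ to $\bar x$ cover $V(H)\setminus V(J)$ and all supports not counted by $p_0$. The path starting at $x$ has $h(x)$ vertices outside $J$, and it has at most $h(x)$ supports by (i). This gives the second inequality.
\end{proof}

It remains to pay for $J$ and for $p_0$ pendant vertices. Put $\delta=1/500$. Apply Lemma \ref{roots} to $J$ to obtain an absolute constant $N$ and a set $R$, whose elements we call {\it roots}. Every vertex of $J$ is within distance $D=r+\delta k$ of $R$. For each vertex of $J-R$, choose as its {\it parent} a neighbor in $J$ which is closer to $R$. Color the edges from vertices to their parents black, and the other edges of $J$ gray. The black edges form a rooted forest, and the number of gray edges is
$$\nu=\mu(J)+|R|.$$
For a non-root vertex $x$, let $g(x)$ be the number of pairs $(y,f)$ such that $y$ is $x$ or a descendant of $x$, and $f$ is a gray edge at $y$. Since $J$ has minimum degree at least two, $g(x)\ge1$. There are $2\nu$ pairs $(y,f)$ in all, and each is counted by at most $D$ vertices. Thus
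\begin{equation}\label{gsum}
\sum_{x\in V(J)\setminus R}g(x)\le2D\nu.
\end{equation}

A {\it node} is a vertex of $J$ which is a root or has degree at least three in $J$. The nodes cut $J$ into {\it links}. So a link $U=v_0v_1\ldots v_L$ is a path, or a cycle with $v_0=v_L$, in which $v_0$ and $v_L$ are nodes and the interior vertices $v_1,\ldots,v_{L-1}$ are not. A link is {\it black} if all its edges are black, and {\it gray} otherwise.

\begin{lemma}\label{links}
The following statements hold.
\begin{itemize}[noitemsep, topsep=0pt]
\item[{\rm (i)}] There are $\nu$ gray links.
\item[{\rm (ii)}] A black link $U$ can be written as $v_0\ldots v_L$ with $v_{i-1}$ the parent of $v_i$ for all $i$. Then $d_J(v_0,v_L)=L$, and $g$ takes a constant value $g(U)\ge2$ on $v_1,\ldots,v_L$. At most $\nu$ black links have $g(U)=2$.
\item[{\rm (iii)}] $\displaystyle v(J)\le|R|+D\nu+\sum_{U\text{\rm\ gray}}\frac{\ell(U)-1}{2}-\sum_{U\text{\rm\ black}}\frac{(g(U)-2)\ell(U)}{2}$.
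\end{itemize}
\end{lemma}

\begin{proof}
The interior vertices of a link are joined to their parents by distinct edges of the link, which leaves exactly one of its edges. If that edge is gray, then it is the only gray edge of the link and $g=1$ on the interior. This proves (i). Otherwise, that edge joins an end of the link, say $v_L$, to its parent $v_{L-1}$. Then $v_{i-1}$ is the parent of $v_i$ for all $i$. So the distance from $R$ grows by one at each step, and $g$ is constant on $v_1,\ldots,v_L$.

A non-root node $w$ has at least two edges in $J$ besides the one to its parent, and each contributes at least one to $g(w)$. Hence $g(w)\ge2$, and $g(w)>g(x)$ for every descendant $x$ of $w$. So the non-root nodes with $g=2$ count disjoint sets of pairs $(y,f)$, and there are at most $\nu$ of them. This proves (ii).

The interiors of the gray links and the sets $\{v_1,\ldots,v_L\}$ of the black links partition $V(J)\setminus R$. Now (iii) follows by summing the identity $1=g(x)/2+(2-g(x))/2$ over $V(J)\setminus R$ and using \eqref{gsum}.
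\end{proof}

Black links will always be written as in Lemma \ref{links}(ii). To account for the pendant vertices, we attach weights $\beta_0,\ldots,\beta_L$ to each link $U=v_0\ldots v_L$:
\begin{itemize}[noitemsep]
\item $\beta_i=1$ if $0<i<L$ and $v_i$ is a support of degree three;
\item $\beta_0=1/2$ if $v_0$ is a support;
\item $\beta_L=1/2$ if $v_L$ is a support and $U$ is gray.
\end{itemize}
All other weights are zero. Put $\beta(U)=\beta_0+\cdots+\beta_L$. A support counted by $p_0$ is not an end of a long thread. So if it is not a node, then it has degree three and carries weight $1$. If it is a non-root node, then it carries weight $1/2$ for each of its edges in $J$ other than the one to its parent. Therefore,
\begin{equation}\label{p0}
p_0\le|R|+\sum_U\beta(U).
\end{equation}

An {\it anchor} is an interior vertex of a link which has degree at least three and is not a support of degree three. An anchor is {\it tied} if it equals $\bar a$ for an end $a$ of a tied thread, and {\it free} otherwise.

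\begin{lemma}\label{anchors}
The following statements hold.
\begin{itemize}[noitemsep, topsep=0pt]
\item[{\rm (i)}] A free anchor has degree three, is an end of a free thread, and is adjacent to no support.
\item[{\rm (ii)}] Let $U=v_0\ldots v_L$ be a link. If $\beta_i>0$, $|i-j|=1$, and $0<j<L$, then $v_j$ is a tied anchor, and so $\beta_j=0$. In particular, $\beta(U)\le L/2$ if $L\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A free anchor $w$ has an edge outside $J$ which does not lead to a pendant vertex. No such edge lies in $H$, for otherwise $w=\bar x$ for some $x\in X$, and $w$ would be tied by Lemma \ref{trees}(i). So $w$ is an end of a long thread, which must be free, and $w$ is not a support. By (L2), this is the only long thread at $w$, so $\deg_G(w)=3$. The last assertion follows from Lemma \ref{tied}(ii).

(ii) As $v_i$ is a support, $v_j$ is an anchor by Lemma \ref{pendant}, and it is tied by (i). Let each vertex of positive weight give $1/2$ to each adjoining edge of $U$. If $L\ge2$, then no edge receives twice, so $\beta(U)\le L/2$.
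\end{proof}

We now distribute what is left from the long threads as {\it credit}. For $x\in V(H)$, let $\alpha(x)$ be the distance in $H$ from $x$ to the nearest node. Thus $\alpha(v_i)=\min\{i,L-i\}$ on a link $v_0\ldots v_L$. Every cycle of $H$ contains a node, so at most one path between two given vertices avoids the nodes. By (L1), the ends $a,b$ of a long thread $T$ therefore satisfy
\begin{equation}\label{alpha}
\alpha(a)+\alpha(b)\le s(T)+5.
\end{equation}
For each tied thread $T$ with ends $a,b$, fix a path $Q_T$ in $J$ of length $\rho(T)+1$ between $\bar a$ and $\bar b$. If no interior vertex of $Q_T$ is a node, then $Q_T$ lies in a unique link $U$, and we call $T$ {\it local} to $U$. The rules are as follows.
\begin{itemize}[noitemsep]
\item[(R1)] A tied thread $T$ which is local to a link $U$ gives $\rho(T)$ to $U$.
\item[(R2)] Any other tied thread, with ends $a,b$, gives $\alpha(w)-1/2$ to each $w\in\{\bar a,\bar b\}$ which is not a node.
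\item[(R3)] A free thread $T$ with $s(T)\ge0$ gives $\alpha(w)s(T)/(s(T)+5)$ to each of its ends $w$ which is a free anchor.
\end{itemize}
In (R2), the path $Q_T$ has an interior node. So $\alpha(\bar a)+\alpha(\bar b)\le\rho(T)+1$, and each of the two terms is at most $\rho(T)$. Hence $T$ gives at most $\rho(T)$ in total. In (R3), $T$ gives at most $s(T)$ by \eqref{alpha}.

Let $\cre(w)$ be the credit received by a vertex $w$. Let $\cre(U)$ be the total credit received by a link $U$ and its interior vertices, and put $\lambda(U)=\beta(U)-\cre(U)$. Combining \eqref{phi}, Lemma \ref{trees}(iii), \eqref{p0}, and $s(T)\ge-3$, we get
\begin{equation}\label{phi2}
\Phi\ge(k-4)\mu(J)-3t-v(J)-|R|-\sum_U\lambda(U).
\end{equation}

The next lemma records the credit that a link is sure to receive.

\begin{lemma}\label{credit}
Let $U=v_0\ldots v_L$ be a link.
\begin{itemize}[noitemsep, topsep=0pt]
\item[{\rm (i)}] If $T$ is local to $U$, then $2\rho(T)\ge L+d_J(v_0,v_L)-5$.
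\item[{\rm (ii)}] If exactly $m$ threads are local to $U$, then all but at most $2m$ tied anchors $w$ of $U$ satisfy $\cre(w)\ge\alpha(w)-1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $Q_T=v_i\ldots v_j$, where $j-i=\rho(T)+1$. By Lemma \ref{trees}(ii), $J$ has a path of length $\rho(T)+4$ from $v_i$ to $v_j$. It shares no edge with $Q_T$, because the interior vertices of $Q_T$ have degree two in $J$. So it consists of $v_iv_{i-1}\ldots v_0$, a possibly trivial path from $v_0$ to $v_L$, and $v_Lv_{L-1}\ldots v_j$. Thus $\rho(T)+4\ge L-(\rho(T)+1)+d_J(v_0,v_L)$.

(ii) Let $w=\bar a$, where $a$ is an end of a tied thread $T$. The path $Q_T$ starts with an edge of $U$. So either $T$ is local to $U$, or (R2) applies to $w$. Each local thread accounts for at most two anchors.
\end{proof}

In the following two lemmas, we bound $\lambda$ on black and on gray links.

\begin{lemma}\label{black}
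Every black link $U=v_0\ldots v_L$ satisfies $\lambda(U)\le\min\{1,L/2\}$.
\end{lemma}

\begin{proof}
Since $\beta_L=0$, Lemma \ref{anchors}(ii) gives $\beta(U)\le L/2$ for all $L\ge1$. So it suffices to show that $\lambda(U)\le1$ when $L\ge3$. If some thread $T$ is local to $U$, then $\rho(T)\ge L-2$ by Lemmas \ref{links}(ii) and \ref{credit}(i), as $\rho(T)$ is an integer. Hence $\lambda(U)\le2-L/2<1$.

Otherwise, Lemmas \ref{anchors}(ii) and \ref{credit}(ii) give $\beta_i\le\cre(v_{i+1})$ for $0\le i\le L-3$. Indeed, $\alpha(v_1)=1$, and $\alpha(v_{i+1})\ge2$ for $1\le i\le L-3$. Therefore $\lambda(U)\le\beta_{L-2}+\beta_{L-1}\le1$, since at most one of these two weights is positive.
\end{proof}

\begin{lemma}\label{gray}
Every gray link $U=v_0\ldots v_L$ satisfies $(L-1)/2+\lambda(U)\le r/2+1$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $\Lambda$, and note that $r/2+1\ge7$. We may assume that $L\ge2$. If at least two threads are local to $U$, then $\cre(U)\ge L-5$ by Lemma \ref{credit}(i). As $\beta(U)\le L/2$, we get $\Lambda\le9/2$.

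Next, suppose that exactly one thread is local to $U$. Let $\tau$ be the number of indices $i$ with $\beta_i=1$, so that $\beta(U)\le\tau+1$. For each of these indices except the largest, $v_{i+1}$ is a tied anchor with $\alpha(v_{i+1})\ge2$. By Lemma \ref{credit}, we have $\cre(U)\ge(L-5)/2+\tau-3$. Hence $\Lambda\le6$.

From now on, assume that no thread is local to $U$. Let $i$ be the largest index with $i<L/2$ such that $i=0$ or $v_i$ is an anchor. Let $j$ be the smallest index with $j\ge L/2$ such that $j=L$ or $v_j$ is an anchor. Then $\Lambda=\Lambda_0+\Lambda_1+\Lambda_2$, where
\begin{gather*}
\Lambda_0=\frac{j-i-1}{2}+\sum_{i<q<j}\beta_q,\\
\Lambda_1=\frac{i}{2}+\sum_{q\le i}\big(\beta_q-\cre(v_q)\big),\qquad
\Lambda_2=\frac{L-j}{2}+\sum_{q\ge j}\big(\beta_q-\cre(v_q)\big).
\end{gather*}
Put $M=\max\{j-i,5\}$. If $\beta_q>0$ for some $q$ with $i<q<j$, then $j-i=2$ by Lemma \ref{anchors}(ii), and $\Lambda_0=3/2$. Otherwise, $v_{i+1},\ldots,v_{j-1}$ have degree two. If moreover $j-i\ge5$, then Lemma \ref{detour}(i) shows that $v_i\ldots v_j$ is contained in a thread $T'$. This thread is not long, because it has interior vertices in $H$. In all cases,
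$$\Lambda_0\le\frac{M-1}{2}\qquad\text{and}\qquad5\le M\le r+1.$$

We claim that
\begin{equation}\label{side}
\Lambda_1\le\max\Big\{\frac12,\frac{10-M}{2}\Big\}.
\end{equation}
If $i=0$, then $\Lambda_1=\beta_0\le1/2$. So let $i\ge1$. Then $\beta_i=0$, and $\alpha(v_q)=q$ for all $q\le i$. By Lemmas \ref{anchors}(ii) and \ref{credit}(ii), we have $\beta_q\le\cre(v_{q+1})$ for $q\le i-2$. Thus
$$\Lambda_1\le\frac i2+\beta_{i-1}-\cre(v_i).$$
If $v_i$ is tied, then $\cre(v_i)\ge i-1/2$. Since $\beta_{i-1}\le i/2$, this gives $\Lambda_1\le1/2$.

If $v_i$ is free, then by Lemma \ref{anchors}(i), we have $\beta_{i-1}=0$ and $v_i$ is an end of a free thread $T$. Put $s=s(T)$. By \eqref{alpha}, $i\le s+5$. If $j-i\ge5$, then $v_i$ is also an end of $T'$, and Lemma \ref{tied}(i) gives $j-i\le\ell(T')\le k+2-\ell(T)=s+5$. So if $s<0$, then $M=5$ and $\Lambda_1\le i/2\le2$. If $s\ge0$, then $M\le s+5$, and (R3) gives
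$$\Lambda_1\le\frac i2-\frac{is}{s+5}=\frac{i}{s+5}\cdot\frac{5-s}{2}\le\max\Big\{0,\frac{10-M}{2}\Big\}.$$
This proves \eqref{side}. The same argument from the other end of $U$ gives the same bound for $\Lambda_2$. Therefore,
\begin{equation*}
\Lambda\le\frac{M-1}{2}+\max\{1,10-M\}=\max\Big\{\frac{M+1}{2},\frac{19-M}{2}\Big\}\le\frac r2+1.\qedhere
\end{equation*}
\end{proof}

All the ingredients of the main theorem are now in place. We restate it before giving the proof.

\begin{repmain}
There is an absolute constant $c$ such that, for all integers $n\ge k\ge25$,
$$\sat(n,C_k)\ge\frac{k-3}{k-4}n-c.$$
Consequently, $\sat(n,C_k)=\frac{k-3}{k-4}n+O(k^2)$ with an absolute implied constant.
\end{repmain}

\begin{proof}
By Lemma \ref{black}, the quantity $\lambda(U)-(g(U)-2)\ell(U)/2$ is at most $1$ for a black link with $g(U)=2$, and at most $0$ for every other black link. By Lemma \ref{links}(ii), its sum over all black links is at most $\nu$. Together with Lemmas \ref{links} and \ref{gray}, this yields
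$$v(J)+\sum_U\lambda(U)\le|R|+\Big(D+\frac r2+2\Big)\nu.$$
Substituting this and $\mu(J)=\nu-|R|$ into \eqref{phi2}, we obtain
\begin{equation}\label{phi3}
\Phi\ge\Big(k-6-\frac{3r}{2}-\delta k\Big)\nu-(k-2)|R|-3t.
\end{equation}
The number $k-6-3r/2$ equals $(k-24)/4$ for even $k$ and $(k-21)/4$ for odd $k$. So it is at least $k/52$ for all $k\ge25$.

From \eqref{gsum} and $|R|\le\nu$, we get
\begin{equation}\label{vJ}
v(J)\le|R|+2D\nu\le2k\nu.
\end{equation}
Hence $|R|\le2\delta\nu+N$ by the choice of $R$. Lemma \ref{few} gives $t\le\delta\nu+N'$, where $N'=2^{8+4/\delta}$. Since $\delta=1/500$, it follows from \eqref{phi3} that
$$\Phi\ge\Big(\frac1{52}-4\delta\Big)k\nu-k(N+N')\ge\frac{k\nu}{100}-k(N+N').$$
Dividing by $k-4$ and setting $c=2(N+N')$, we conclude that
\begin{equation}\label{final}
e(G)\ge\frac{k-3}{k-4}n+\frac{\nu}{100}-c.
\end{equation}
This proves the lower bound. The upper bound is given by \eqref{fur} for $n\ge2k-5$, and by $\sat(n,C_k)\le\binom n2<2k^2$ for smaller $n$.
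\end{proof}

\subsection{Proof of Theorem \ref{period}}

We keep the notation of the previous subsection. Here $k$ is fixed, and implied constants may depend on it.

\begin{repperiod}
Fix an integer $k\ge25$. In a $C_k$-saturated graph with $n$ vertices and $\sat(n,C_k)$ edges, all but $O(1)$ vertices lie on paths of length $k-3$ whose interior vertices have degree two. Moreover, for all sufficiently large $n$,
$$\sat(n+k-4,C_k)=\sat(n,C_k)+k-3.$$
\end{repperiod}

\begin{proof}
Let $e(G)=\sat(n,C_k)$. Then $\Phi=O(1)$ by Theorem \ref{main}, and so $\nu=O(1)$ by \eqref{final}. By \eqref{vJ} and Lemma \ref{few}, also $v(J)=O(1)$ and $t=O(1)$.

For $x\in X$, the path from $x$ to $\bar x$ has $h(x)$ vertices outside $J$, and at most $h(x)-1$ of these are supports. Hence $v(H)+p\le2v(J)+\sum_{x\in X}(2h(x)-1)$. Now \eqref{phi} and Lemma \ref{trees} give $\Phi\ge|X|-2v(J)-3t$, so $|X|=O(1)$. As $H$ has diameter at most $k-1$, we get $p\le v(H)=O(1)$. By \eqref{phi} again, the sum of $s(T)$ over all long threads is $O(1)$. Its negative terms add up to at least $-3t$. So all but $O(1)$ long threads have $s(T)=0$, that is, length $k-3$. Since threads have length at most $k$, the first assertion follows.

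For large $n$, there are thus two threads $T_1,T_2$ of length $k-3$ with the same ends. Form $G'$ by adding a new path $T_3$ of length $k-3$ between these ends. Deleting the interior of any one $T_i$ from $G'$ leaves a copy of $G$. Every cycle of $G'$ and every pair of vertices of $G'$ lies in one of these three copies, so $G'$ is $C_k$-saturated. It has $n+k-4$ vertices and $e(G)+k-3$ edges.

Consequently, the integer-valued function $f(n)=(k-4)\sat(n,C_k)-(k-3)n$ satisfies $f(n+k-4)\le f(n)$ for all large $n$. It is bounded below by Theorem \ref{main}, so it is eventually constant on each residue class modulo $k-4$.
\end{proof}

\section{Concluding remarks}

We have proved Conjecture \ref{conjfur} for all $k\ge25$. We made no attempt to optimize the constant $c$, which is very large. Our argument does not cover $7\le k\le24$, and we do not know the least $k_0$ for which the conjecture holds.

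The term $O(k^2)$ cannot be replaced by a bound independent of $k$. Indeed, for large $n$, an extremal graph has a thread of length $k-3$. By Lemma \ref{detour}(ii), this thread has detours of lengths $4,5,\ldots,r+1$, and these lie in $H$. Their symmetric differences with one fixed detour are distinct elements of the cycle space of $H$, so $2^{\mu(H)+1}\ge r-2$. By \eqref{final} and \eqref{fur}, for $k\ge25$ and all sufficiently large $n$,
$$\frac{\log_2k}{100}-c'\le\sat(n,C_k)-\frac{k-3}{k-4}n<\binom{k-4}{2},$$
where $c'$ is an absolute constant. The true order of this difference as a function of $k$ remains open.

\begin{thebibliography}{99}

\bibitem{as} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{bcepst} C. A. Barefoot, L. H. Clark, R. C. Entringer, T. D. Porter, L. A. Sz\'ekely, and Zs. Tuza, Cycle-saturated graphs of minimum size, {\it Discrete Math.} 150 (1996), 31--48.

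\bibitem{chen} Y.-C. Chen, Minimum $C_5$-saturated graphs, {\it J. Graph Theory} 61 (2009), 111--126.

\bibitem{survey} B. L. Currie, J. R. Faudree, R. J. Faudree, and J. R. Schmitt, A survey of minimum saturated graphs, {\it Electron. J. Combin.}, Dynamic Survey DS19.

\bibitem{ehm} P. Erd\H{o}s, A. Hajnal, and J. W. Moon, A problem in graph theory, {\it Amer. Math. Monthly} 71 (1964), 1107--1110.

\bibitem{fk} Z. F\"uredi and Y. Kim, Cycle-saturated graphs with minimum number of edges, {\it J. Graph Theory} 73 (2013), 203--215.

\bibitem{gls} R. Gould, T. {\L}uczak, and J. Schmitt, Constructive upper bounds for cycle-saturated graphs of minimum size, {\it Electron. J. Combin.} 13 (2006), R29.

\bibitem{han} G. Hansel, Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables, {\it C. R. Acad. Sci. Paris} 258 (1964), 6037--6040.

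\bibitem{ks} G. Katona and E. Szemer\'edi, On a problem of graph theory, {\it Studia Sci. Math. Hungar.} 2 (1967), 23--28.

\bibitem{lan} Y. Lan, Y. Shi, Y. Wang, and J. Zhang, The saturation number of $C_6$, {\it Discrete Math.} 348 (2025), 114504.

\bibitem{mpt} A. Mohammadian, M. Poursoltani, and B. Tayfeh-Rezaie, On saturation numbers of complete multipartite graphs and even cycles, arXiv:2506.09767 (2025).

\bibitem{oll} L. T. Ollmann, $K_{2,2}$-saturated graphs with a minimal number of edges, in: {\it Proc. Third Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 1972, 367--392.

\bibitem{tuz} Zs. Tuza, Extremal problems on saturated graphs and hypergraphs, {\it Ars Combin.} 25B (1988), 105--113.

\bibitem{zyk} A. A. Zykov, On some properties of linear complexes (in Russian), {\it Mat. Sbornik N.S.} 24 (1949), 163--188.

\end{thebibliography}

\end{document}
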